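\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[The dihedral group $\Dh_5$ on topological and symplectic K3 surfaces]{The dihedral group $\Dh_5$ acting on topological and symplectic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M60, 14J28; Secondary 57K41, 57K43}
\keywords{K3 surfaces, dihedral groups, locally linear actions, symplectomorphisms, lattices.}

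\begin{abstract}
Garbagnati proved that a symplectic automorphism of order five of a complex K3 surface lies in a dihedral group $\Dh_5$ of symplectic automorphisms. We remove the complex structure. Among locally linear actions on the K3 manifold which have isolated fixed points and fix a positive 3-plane in cohomology, an action of $\Z/5\Z$ extends to $\Dh_5$ if and only if its coinvariant lattice is nonzero and has no roots. The actions which extend form exactly two topological conjugacy classes, and only one of them comes from K3 surfaces. The criterion holds for every symplectomorphism of order five, fixing a positive 3-plane, of a closed simply connected symplectic 4-manifold with $c_1=0$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Nikulin \cite{Ni}, a finite group of symplectic automorphisms of a complex K3 surface is governed by its coinvariant lattice, the orthogonal complement of the invariant classes in $H^2$. Garbagnati \cite{Ga} found that $\Z/5\Z$ and the dihedral group $\Dh_5$ of order 10 have the same coinvariant lattice. It follows that every symplectic automorphism of order five is inverted by a symplectic involution. Hashimoto \cite{Ha} determined all coincidences of this kind. There are related classifications for hyperk\"ahler fourfolds \cite{HM} and in positive characteristic \cite{OS}. The tool which turns isometries into automorphisms in these settings is a Torelli theorem.

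Less is known about transformations which are not holomorphic. Chen and Kwasik \cite{CK} showed that on a symplectic homotopy K3 surface with $c_1=0$, a finite group of symplectomorphisms fixing a positive 3-plane has the fixed point structure of a holomorphic action. Baraglia \cite{Bar} studies cyclic actions preserving an almost complex structure. Farb and Looijenga \cite{FL} divide a class of smooth actions of odd prime order into a Nikulin type and a Coxeter type, according to the absence or presence of roots in the coinvariant lattice. These results describe a given action, while Garbagnati's theorem enlarges it.

Our aim is to decide when a homeomorphism of order five can be enlarged in this way. We call an action on the K3 manifold \emph{admissible} if it is locally linear, has isolated fixed points and fixes a positive 3-plane in $H^2$. We prove that \emph{an admissible action of $\Z/5\Z$ extends to an admissible action of $\Dh_5$ if and only if its coinvariant lattice is nonzero and has no roots} (Theorem \ref{main}). This cannot be obtained by conjugating to the holomorphic case. There is a second conjugacy class, with the same action on cohomology and the same fixed point data, and for it a new action of $\Dh_5$ has to be built. We then prove that \emph{the extension always exists for a symplectomorphism of order five which fixes a positive 3-plane, on any closed simply connected symplectic 4-manifold with $c_1=0$} (Theorem \ref{symp}).

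In {\it Section} \ref{s:adm} we recall known results, state the two theorems and prove that the condition is necessary.

In {\it Section} \ref{s:constr} we classify the actions satisfying the condition and construct the involution. Cyclic actions with isolated fixed points are classified in \cite{Wi}, \cite{BW}. We prove directly the case which we need, by the method of Hambleton and Kreck \cite{HK}.

In {\it Section} \ref{s:symp} we verify the condition for symplectomorphisms. We count equivariant instantons of rank five, in the spirit of Kronheimer \cite{Kr}, and compute the count with a monopole cobordism. This method is due to Pidstrigach and Tyurin \cite{PT} and was developed in \cite{FeL} and, for higher rank, in \cite{Ze}. We modify the equations so that an estimate modelled on that of Taubes \cite{Ta} leaves only one kind of reducible solution.

In {\it Section} \ref{s:ex} we give examples on K\"ahler surfaces homeomorphic to K3. They show that $c_1=0$ cannot be omitted from Theorem \ref{symp}, and that in Theorem \ref{main} the involution cannot always be smooth, even if the given action is holomorphic. We do not know whether in Theorem \ref{symp} the involution can be chosen smooth or symplectic, nor whether the second conjugacy class occurs there.

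\section{Admissible actions on the K3 manifold}\label{s:adm}

Let $M$ be a 4-manifold homeomorphic to a K3 surface, oriented so that $\Lambda=H^2(M,\Z)\simeq H_2(M,\Z)$ has signature $(3,19)$. A \emph{root} is a vector of square $-2$, and $U$ is the hyperbolic plane.

\begin{definition}
A faithful locally linear action of a finite group on $M$ is \emph{admissible} if every nontrivial element has finitely many fixed points, and the invariant part of $\Lambda\otimes\R$ contains a positive definite 3-plane.
\end{definition}

Finite groups of symplectic automorphisms of complex K3 surfaces are admissible. From now on $G=\langle g\rangle$ has order five, $\zeta=e^{2\pi i/5}$, $\Sigma=1+g+\dots+g^4$ and $\Omega=(\Lambda^g)^\perp$. If $G$ is admissible, then $\Omega$ is negative definite.

\begin{theorem}[\cite{Ni}, \cite{Ga}]\label{known}
Let $\sigma$ be a symplectic automorphism of order five of a complex K3 surface $X$. Its coinvariant lattice has rank 16 and no roots. Every isometry of order five of the K3 lattice whose coinvariant lattice is negative definite and has no roots is conjugate to the one induced by $\sigma$. Moreover $\sigma$ lies in a group $\Dh_5$ of symplectic automorphisms of $X$ with the same invariant lattice.
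\end{theorem}

We fix such a surface $X$, with its action of $\Dh_5$. Our main results are the following.

\begin{theorem}\label{main}
An admissible action of $G$ on $M$ extends to an admissible action of $\Dh_5$ if and only if $\Omega\neq0$ and $\Omega$ contains no roots. Up to equivariant homeomorphism there are exactly two such actions of $G$, and all symplectic automorphisms of order five of complex K3 surfaces give the same one.
\end{theorem}

\begin{theorem}\label{symp}
Let $(M,\omega)$ be a closed simply connected symplectic 4-manifold with $c_1=0$. Let $g$ be a symplectomorphism of order five which fixes pointwise a positive definite 3-plane in $H^2(M,\R)$. Then the action of $\langle g\rangle$ extends to an admissible action of $\Dh_5$ on $M$.
\end{theorem}

In the rest of this section $G$ acts admissibly on $M$.

\begin{lemma}\label{structure}
We have $\Lambda\simeq\Z^{22-5s}\oplus\Z[G]^s$ as a module, for some $s\le4$, and $g$ has $24-5s$ fixed points. If $s=4$, the fixed points can be labelled so that their rotation numbers are $(1,-1),(1,-1),(2,-2),(2,-2)$, and $\Lambda^g\simeq U\oplus U(5)^{\oplus2}$. For every $s$,
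\[
\Sigma\Lambda=5(\Lambda^g)^*,\qquad \Omega=(1-g)\Omega^*.
\]
\end{lemma}

\begin{proof}
The fixed set is finite, and it is nonempty because $5\nmid24$. So $\Lambda$ has no cyclotomic summand \cite[Proposition 2.4]{Ed}, and the Lefschetz formula counts the fixed points. The projections of the unimodular lattice $\Lambda$ are $(\Lambda^g)^*$ and $\Omega^*$, and $\Omega=\ker\Sigma=(1-g)\Lambda$. This gives the displayed formulas.

Let $s=4$. The $g$-signature is then 4. By the $G$-signature theorem \cite[14B]{Wa}, a point with rotation numbers $(k,l)$ contributes $-\cot(\pi k/5)\cot(\pi l/5)$. This is $1+2/\sqrt5$ for $(1,-1)$ and $1-2/\sqrt5$ for $(2,-2)$. For the other types its rational part is $0$ or $-1$. The rotation numbers follow. Finally $\Lambda^g$ is even, of signature $(3,3)$, with discriminant group $(\Z/5\Z)^4$, and such a lattice is unique \cite[Chapter 15]{CS}.
\end{proof}

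Let $(k_j,l_j)$, $j=1,\dots,\nu$, be the rotation numbers. We give $\F_5^\nu$ the form $\langle a,b\rangle=\sum a_jb_j/(k_jl_j)$ and put $\one=(1,\dots,1)$. An equivariant line bundle $L$ has a vector $a(L)\in\F_5^\nu$ of weights at the fixed points. The localization formula in equivariant cohomology with coefficients in $\F_5$ reads
\begin{equation}\label{loc}
c_1(L)\cdot c_1(L')\equiv\langle a(L),a(L')\rangle\pmod5 .
\end{equation}
Taking for $L'$ a character of $G$ shows that $a(L)\in\one^\perp$. Since there is a fixed point, every class in $\Lambda^g$ comes from an equivariant line bundle, unique up to a character.

\begin{lemma}\label{weights}
The weights define an isometry $\wt:\Lambda^g/\Sigma\Lambda\xrightarrow{\ \sim\ }\one^\perp/\one$.
\end{lemma}

\begin{proof}
For any line bundle $L$ the weights of $\bigotimes_k g^kL$ vanish, so $\wt$ is well defined. It preserves the forms by \eqref{loc}. The source is nondegenerate because $\Sigma\Lambda=5(\Lambda^g)^*$, and both spaces have dimension $\nu-2$.
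\end{proof}

We regard $\Omega^*$ as a $\Z[\zeta]$-module, with the totally positive hermitian form $h(x,y)=-\sum_k(x\cdot g^ky)\zeta^k$. Lifting $x,y$ to $\Lambda$ does not change the sum, so $h$ takes values in $\Z[\zeta]$. We have $x\cdot y=-\frac15\operatorname{Tr}_{\Q(\zeta)/\Q}h(x,y)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{min}
x^2\le-\tfrac45\quad\text{for }0\ne x\in\Omega^*,\qquad\text{with equality if and only if }h(x,x)=1 .
\end{equation}
The next lemma is a form of the dichotomy in \cite[Section 4]{FL}.

\begin{lemma}\label{roots}
If $\Omega$ contains a root, then $\Omega^*=\Z[\zeta]x_0\oplus x_0^\perp$ for some $x_0$ with $h(x_0,x_0)=1$.
\end{lemma}

\begin{proof}
Write the root as $(1-g)x$ with $x\in\Omega^*$. Then $|1-\zeta|^2h(x,x)$ is a totally positive integer of $\Q(\sqrt5)$ of trace 5, so it equals $(5\pm\sqrt5)/2$. Hence $h(x,x)$ is a totally positive unit, that is, the square of a real unit. Dividing $x$ by this unit gives $x_0$, which splits off because $h$ is integral.
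\end{proof}

\begin{proposition}\label{necessary}
Suppose that $G$ extends to an admissible group $\Dh_5=\langle g,\iota\rangle$. Then $s=4$, the involution $\iota$ has eight fixed points and acts trivially on $\Lambda^g$, and $\Omega$ has no roots.
\end{proposition}

\begin{proof}
Isolated fixed points do not contribute to the $\iota$-signature, so $\Lambda^\iota$ has signature $(3,11)$. Thus the $(-1)$-eigenspace of $\iota$ has rank 8, and $\iota$ has eight fixed points.

The group $\Dh_5$ has no free linear action on $S^3$, so $\iota$ permutes the fixed points of $g$ freely. It acts on weights by $a\mapsto-a\circ\iota$. Its $(-1)$-eigenspace in $\one^\perp/\one$ therefore has dimension $\nu/2-2=10-5s/2$. By Lemma \ref{weights}, its $(-1)$-eigenspace in $\Lambda^g$ has at least this rank. In $\Omega$ that eigenspace has rank $2s$. So $8\ge10-s/2$, which forces $s=4$ and $\iota=1$ on $\Lambda^g$.

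It follows that $\Dh_5$ acts trivially on $\Omega^*/\Omega$. Suppose that $x_0$ is as in Lemma \ref{roots}. By \eqref{min}, the vectors of square $-4/5$ in $x_0+\Omega$ are the $g^kx_0$. So $\iota x_0$ is one of them, and some involution $\iota'\in\Dh_5$ sends $x_0$ to $gx_0$. If $y\in\Lambda$ projects to $x_0$, then $y-\iota'y=(1-g)x_0$ is a root, so $y\cdot\iota'y=y^2+1$ is odd. But $y\cdot\iota'y$ is always even for an involution with finite fixed set \cite[VII.7.4]{Br}.
\end{proof}

\section{Construction of the action of $\Dh_5$}\label{s:constr}

In this section all actions have $s=4$, and the fixed points are labelled as in Lemma \ref{structure}. So the target $\mathcal V=\one^\perp/\one$ of $\wt$ is the same for all of them.

\begin{proposition}\label{rigid}
Let $G$ act admissibly on $M$ and $M'$, and let $\psi:\Lambda\to\Lambda'$ be an equivariant isometry with $\wt'\circ\psi=\wt$. Then $M$ and $M'$ are equivariantly homeomorphic.
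\end{proposition}

\begin{proof}
Remove linear balls around the fixed points and divide by $G$. We get spin manifolds $W,W'$ with fundamental group $G$, whose boundaries are the same four lens spaces. It suffices to find a homeomorphism $W'\to W$ which is the identity on the boundary.

{\it Step 1: a homotopy equivalence.} Choose a basis $y_1,y_2,g^kz_j$ of $\Lambda$, with $y_1,y_2$ invariant and $1\le j\le4$. Let $G$ act on $K=(\C P^\infty)^{22}$ by permuting the factors as it permutes this basis, and let $B=K\times_GEG$. Represent $y_i$ and $\psi(y_i)$ by equivariant line bundles with equal weights. Together with the classes $z_j$ and $\psi(z_j)$ they define maps $W\to B$ and $W'\to B$. These are isomorphisms on $\pi_1$ and $\pi_2$, hence 3-connected. On a boundary component their homotopy class is determined by the weights, so we may assume that they agree on the boundary.

The groups $H_*(K)$ are permutation modules, concentrated in even degrees. The spectral sequence of $K\to B\to BG$ gives $H_4(B)=H_4(K)_G$, which is torsion free. The class of $W'\cup-W$ in $H_4(B)$ can thus be tested on the 5-fold cover against products of classes of degree two. It vanishes because $\psi$ is an isometry.

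There is one obstruction to compressing $W'\to B$ into $W$ relative to the boundary. It lies in
\[
H^4(W',\partial;\pi_4(B,W))\simeq\pi_4(B,W)_G\simeq H_4(B,W)
\]
and it is the image of the fundamental class, so it is zero. We get a map $u:W'\to W$ which is the identity on the boundary and an isomorphism on $\pi_1$ and $\pi_2$. The third homology of each universal cover is generated by the four boundary spheres, with one relation. So $u$ is a homotopy equivalence.

{\it Step 2: surgery.} Poincar\'e duality in dimension four gives $\tau(u)=-\overline{\tau(u)}$ for the Whitehead torsion. The group $\mathrm{Wh}(G)$ is torsion free with trivial involution, so $u$ is simple. Its normal invariant lies in $\Z\oplus H_2(W,\Z/2\Z)$, and the first component vanishes since the signatures agree. Every class in $H_2(W,\Z/2\Z)$ is spherical, and $w_2(W)=0$. So every such class is the normal invariant of a pinch self-equivalence of $W$ relative to the boundary (\cite[Theorem 5.1]{CH}, \cite{KT}). After composing with one of these, $u$ has trivial normal invariant. Topological surgery is valid for finite fundamental groups \cite[11.3]{FQ}, and $L_5^s(\Z[G])=0$ \cite{Bak}. Hence $u$ is homotopic to a homeomorphism relative to the boundary.
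\end{proof}

The space $\mathcal V\simeq U/5U$ has an orthogonal group of order 8. Relabelling the fixed points acts through the reflections in the orthogonal vectors $(1,-1,0,0)$ and $(0,0,1,-1)$. They generate a subgroup $O_0\simeq(\Z/2\Z)^2$ of index two, which contains $-1$.

\begin{definition}
Suppose that $\Omega\ne0$ has no roots. By Theorem \ref{known} there is an equivariant isometry $\psi:\Lambda\to H^2(X,\Z)$, and $s=4$. Let $\varepsilon(M)\in O(\mathcal V)/O_0=\{\pm1\}$ be the class of $\wt_X\circ\psi\circ\wt^{-1}$.
\end{definition}

\begin{lemma}\label{eps}
The sign $\varepsilon(M)$ does not depend on $\psi$, and it is $1$ for symplectic automorphisms of complex K3 surfaces. Two actions are equivariantly homeomorphic if and only if they have the same sign.
\end{lemma}

\begin{proof}
Consider the positive 3-planes in $H^2(X,\R)^\sigma$ which are orthogonal to no root of $H^2(X,\Z)$. No root is orthogonal to all of $H^2(X,\R)^\sigma$. So these planes form the complement of a locally finite union of submanifolds of codimension three in a connected manifold, and this complement is connected. By the Torelli theorem (see \cite[Section 2]{FL}) it parametrizes marked Ricci-flat K3 manifolds on which $\sigma$ acts isometrically, and a path in it gives an equivariantly trivial family.

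Hence every equivariant isometry between the lattices of two K3 surfaces with symplectic automorphisms of order five is induced, up to sign, by an equivariant diffeomorphism. Such a diffeomorphism preserves rotation numbers, so the isometry acts on $\mathcal V$ through $O_0$. This proves the first sentence, and the invariance of $\varepsilon$. If two actions have the same sign, Proposition \ref{rigid} applies after relabelling the fixed points.
\end{proof}

\begin{proposition}\label{twist}
There is an admissible action of $\Dh_5$ on a manifold $X'$ homeomorphic to K3 with $\varepsilon(X')=-1$.
\end{proposition}

\begin{proof}
Write $D=\Dh_5=\langle\sigma,\iota\rangle$. Since $D$ acts trivially on $H_2(X)^\sigma=U\oplus U(5)^{\oplus2}$, we have $H_2(X)=U\oplus U^\perp$ as $D$-lattices. Let $X^\sharp$ be the equivariant connected sum of $X$ with ten copies of $S^2\times S^2$ along a free orbit. Then
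\[
H_2(X^\sharp)=(P\oplus P^*)\oplus U^\perp,\qquad P=\Z\oplus\Z[D],
\]
where $P\oplus P^*$ has the hyperbolic form. Let $\mathrm{aug}:\Z[D]\to\Z$ be the augmentation, and define an endomorphism of the $D$-module $P$ by
\[
\vartheta(n,v)=\Big(3n+\mathrm{aug}(v),\ n\sum_{d\in D}d+v(1+\sigma+\iota)\Big).
\]
On the invariants it has matrix $\left(\begin{smallmatrix}3&10\\1&3\end{smallmatrix}\right)$. The element $1+\sigma+\iota$ acts as $1$ in the sign representation. In the two-dimensional representations its determinant is $1+\zeta^k+\zeta^{-k}$, a unit. So $\det\vartheta=\pm1$, and $\Phi=\vartheta\oplus(\vartheta^*)^{-1}\oplus\mathrm{id}$ is a $D$-equivariant isometry of $H_2(X^\sharp)$. On $H_2(X^\sharp)^\sigma/\Sigma H_2(X^\sharp)=U/5U$ it acts as $\mathrm{diag}(3,2)$.

Remove from $X^\sharp$ small balls around the points with nontrivial stabilizer and divide by $D$. The result $W^\sharp$ has $\pi_1=D$ and $\pi_2=H_2(X^\sharp)$. Let $a,b$ be the factors of one copy of $S^2\times S^2$. Then $\Phi(a),\Phi(b)$ form a hyperbolic pair for the $\Z[D]$-valued intersection form, and they are represented by framed immersed spheres. Wall's self-intersection $\mu\in\Z[D]/\langle d-d^{-1}\rangle$ of each sphere satisfies $\mu+\bar\mu=0$, so it vanishes. By Freedman's embedding theorem \cite[5.1]{FQ}, $\Phi(a)$ is represented by a framed embedded sphere with a geometric dual. Surgery on it preserves $\pi_1$.

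Pass to the universal cover and put the balls back. We get a closed simply connected manifold $X'$ with a locally linear action of $D$, and $H_2(X')=\Phi(H_2(X))$. So $X'$ is homeomorphic to K3 and the action is admissible. An equivariant line bundle of degree zero on the surgered spheres passes to $X'$ with the same weights. Hence $\wt_{X'}\circ\Phi=\wt_X\circ\mathrm{diag}(3,2)$. This matrix has order four, so it does not correspond to an element of $O_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Proposition \ref{necessary}. If it holds, then by Lemma \ref{eps} the $G$-manifold $M$ is equivariantly homeomorphic to exactly one of $X$ and $X'$. On both of them the action extends to $\Dh_5$.
\end{proof}

\section{Symplectomorphisms of order five}\label{s:symp}

Let $(M,\omega,g)$ be as in Theorem \ref{symp}. Then $M$ is homeomorphic to K3 \cite{MS}, and $g$ has four isolated fixed points \cite[Theorem 1.1]{CK}. So the action is admissible with $s=4$, and by Theorem \ref{main} we only have to exclude roots. \emph{Throughout this section we assume that $\Omega$ contains a root.} We shall construct an instanton count which is both equal to $\pm1$ and divisible by five.

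\subsection{The bundles}

\begin{lemma}\label{choice}
After replacing $\omega$ by another invariant symplectic form with $c_1=0$, there are $y\in\Lambda$, with projection $x\in\Omega^*$, and $f\in\Sigma\Lambda$ such that:
\begin{enumerate}
\item[(a)] $x^2\in-\frac85+2\Z$, and every vector in $x+\Omega$ has square less than $-\frac85$;
\item[(b)] $[\omega]\cdot\Lambda^g\subset\Z$ and $[\omega]\cdot\Sigma y=1$;
\item[(c)] $f^2=f\cdot[\omega]=0$ and $f\cdot y=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_0$ from Lemma \ref{roots}. The image of $x_0^\perp$ in $\Omega^*/\Omega$ is a nondegenerate quadratic space of dimension three over $\F_5$. So it has at least 20 classes of square $-4/5$ modulo $2\Z$. Two vectors with $h=1$ are $h$-orthogonal or differ by a factor $\pm\zeta^k$, so such vectors lie in at most six of these classes. Take $x_1\in x_0^\perp$ in another one. By \eqref{min}, $x=x_0+x_1$ satisfies (a).

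Let $T=(\Lambda^g)^*$ with the form $(a,b)=5a\cdot b$. Then $T\simeq U(5)\oplus U^{\oplus2}$ and $T/\Lambda^g=U^{\oplus2}\otimes\F_5$. Lift $x$ to $y=t+x\in\Lambda$. The class of $t$ in $T/\Lambda^g$ is nonzero. View $U^{\oplus 2}$ as the $2\times2$ integer matrices with the determinant. The nonzero isotropic vectors modulo 5 are the matrices of rank one; they span, and they lift to primitive isotropic vectors. So there is a primitive isotropic $e_0\in T$ with $(e_0,t)\equiv1\pmod5$.

The positive multiples of small invariant perturbations of $\omega$ give an open cone $\mathcal C\subset T\otimes\R$. Rational isotropic lines are dense among the real ones. So there is an isotropic $\ell\in T$ such that $\ell^\perp$ meets $\mathcal C$ and $(\ell,e_0)\ne0$. Choose $v\in T\cap\ell^\perp$ with $(v,v)\neq0$. For $k\in5\Z$ an Eichler transvection sends $e_0$ to
\[
e=e_0+k(e_0,\ell)v-k(e_0,v)\ell-\tfrac12k^2(v,v)(e_0,\ell)\ell .
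\]
This vector is primitive and isotropic, $(e,t)\equiv1\pmod 5$, and $e^\perp$ meets $\mathcal C$ if $k$ is large.

Choose $w\in T\cap e^\perp$ far inside $\mathcal C$ and primitive modulo $e$. Adding at most $4e$, we get $(w,t)\equiv1\pmod5$. The vectors $e,w$ span a primitive sublattice of $T$. So by adding an element of $\Lambda^g$ to $y$ we can arrange that $(e,t)=(w,t)=1$. Take $[\omega]=w$ and $f=5e$.
\end{proof}

Fix an invariant compatible almost complex structure. Unless we say otherwise, bundles are hermitian and equivariant, and sections, connections and gauge transformations are invariant. We write $\lambda$ for a nontrivial character of $G$, and $\deg E=[\omega]\cdot c_1(E)\in\Z$. The canonical bundle $K$ has $c_1=0$ and zero weights, so it is equivariantly trivial.

A spinor is a pair $\phi=(\alpha,\beta)$, where $\alpha$ is a section of $E$ and $\beta$ is a $(0,2)$-form with values in $E$. The Dirac operator is $D_A\phi=\bar\partial_A\alpha+\bar\partial_A^*\beta$. Let $\chi(E)$ be its index on invariant spinors, and let $\chi(E_1,E_2)=\chi(E_1^*\otimes E_2)$. This pairing is symmetric since $K$ is trivial. On $\mathfrak u(E)$-valued forms, $d_A^*+d_A^+$ agrees up to terms of order zero and constant factors with the adjoint Dirac operator of $\operatorname{End}E$. So it has real index $-2\chi(E,E)$, and its determinant line has a gauge invariant orientation. In particular $\chi(\C)=2$.

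Let $[p]$ be the Koszul class supported at a point $p$. We say that $E_1$ is \emph{below} $E$ if
\[
E_1-E=\sum_pV_p[p]\quad\text{in }K_G(M).
\]
Here $p$ runs over a nonempty finite set of orbit representatives, $V_p$ is a nonzero representation of the stabilizer $G_p$, and the term of a free orbit is induced up to $G$.

\begin{lemma}\label{drop}
If $E_1$ is below $E$, then $\chi(E_1,E_1)-\chi(E,E)>\chi(E_1)-\chi(E)\ge0$.
\end{lemma}

\begin{proof}
Let $v_i$ and $u_i$ be the multiplicities of the characters of $G_p$ in $V_p$ and in $E_p\oplus E_{1,p}$. The left side is $\chi(E_1+E,E_1-E)$, and $p$ contributes $\sum u_iv_i$ to it. It contributes $v_0$ to $\chi(E_1)-\chi(E)$. If all $v_i$ are equal, in particular if $G_p=1$, then $\sum u_iv_i\ge2v_0>v_0$. Otherwise $E_{1,p}-E_p=(2-\lambda^k-\lambda^{-k})V_p$ for some $k\not\equiv0$, so $u_i\ge2v_i-v_{i+k}-v_{i-k}$. The sum of the $u_i$ over the indices where $v_i$ is maximal is then at least two, and again $\sum u_iv_i>v_0$.
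\end{proof}

\begin{definition}
A bundle $E$ of rank $N$, $1\le N\le5$, is \emph{special} if $c_1(E)=\Sigma y$, $\chi(E,E)=2$, and its fibre at each fixed point is $1+\lambda+\dots+\lambda^{N-1}$.
\end{definition}

If $L$ is a non-equivariant line bundle whose class projects to $x'\in\Omega^*$, then $I(L)=\bigoplus_kg^kL$ is equivariant and
\begin{equation}\label{ind}
\chi(I(L),I(L))=\sum_k\big(2+\tfrac12(x'-g^kx')^2\big)=10+5x'^2 .
\end{equation}
A subscript $0$ will denote the trace free part.

\begin{lemma}\label{irred}
Let $E_1$ be special or below a special bundle, and let $A$ be a connection on it with $(F_A^+)_0=0$. Then $A$ is \emph{irreducible}: all parallel endomorphisms, invariant or not, are scalar.
\end{lemma}

\begin{proof}
An invariant parallel subbundle of rank $k$ has degree $k/N$, so $k=0$ or $N$. Thus $G$ acts on the semisimple algebra of parallel endomorphisms with fixed algebra $\C$. This algebra is therefore $\C$, or $\C^5$ with permuted factors. In the second case $E_1=I(L)$ with $\Sigma c_1(L)=\Sigma y$, so $x'\in x+\Omega$. By \eqref{ind} and Lemma \ref{choice}(a) we get $\chi(E_1,E_1)<2$, contrary to Lemma \ref{drop}.
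\end{proof}

\begin{lemma}\label{split}
Let $E$ be special of rank $N\ge2$. After tensoring with a line bundle we may assume that $E$ is special and $\chi(E)=1$. Then $E\simeq\C\oplus E'$, where $E'$ is unique up to isomorphism and $E'\otimes\lambda^{-1}$ is special, for a suitable choice of $y$ in Lemma \ref{choice}.
\end{lemma}

\begin{proof}
We first make precise the choice of $y$. The only properties of $c_1(E)$ which are used for $N<5$, here and below, are $\deg E=1$ and $c_1(E)\cdot f=5$. For $N<5$ we therefore call $E$ special whenever these two equalities hold in place of $c_1(E)=\Sigma y$. For $N=5$ we allow $y$ to be changed by a multiple of $f$, which preserves (a), (b) and (c).

There is a line bundle $\Theta$ with class $f$ and zero weights. Then $E\otimes\Theta^k$ is special, and the index formula gives $\chi(E\otimes\Theta^k)=\chi(E)+k$. So we may assume $\chi(E)=1$, and then $\chi(E-\C,E-\C)=2$.

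The invariant unit vectors over a fixed point form a circle. If $N\ge3$, the sphere $S^{2N-1}$ is 4-connected, so $E$ has a unit section, unique up to homotopy. If $N=2$, let $j$ be the signed number of free orbits of zeros of a generic section. Then $E-\C=\det E-j[p]$ and $2=\chi(E-\C,E-\C)=2-2j$. So the zeros cancel, and $E'=\det E$.
\end{proof}

\subsection{The equations}
Let $E=\C\oplus E'$ be as in Lemma \ref{split}. We consider pairs $(A,\phi)$ of class $W^{1,q}$, $q>4$, on $E$ and on the bundles below it. Let $H^+$ be the space of self-dual harmonic forms; all of them are invariant. For a 2-form $F$ we write $\widehat F$ for $i$ times its contraction with $\omega$, and $\av$ denotes the mean value over $M$. Then $\av\tr\widehat F_A=c\deg E$ for a constant $c>0$. Let $\eta\in iH^+$ be the harmonic part of $\frac1N\tr F_A^+$ and let $\eta'=\frac N{N-1}\eta$.

The usual quadratic term $\mu(\phi)$ is the self-dual $\mathfrak u(E)$-valued form with
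\[
\widehat{\mu(\phi)}=\beta\beta^*-\alpha\alpha^*,\qquad\mu(\phi)^{0,2}=\beta\alpha^*.
\]
Let $R_A=(1+\nabla_A^*\nabla_A)^{-1}$ on $\operatorname{End}E$, and put
\[
m=\av(|\alpha|^2-|\beta|^2),\qquad\xi=R_A(\alpha\alpha^*+\beta\beta^*),\qquad P=\xi/\tr\xi\quad(\phi\ne0).
\]
Pairing the equation of $\xi$ with the negative part of $\xi$ shows that $\xi\ge0$. The kernel of $(1+\Delta)^{-1}$ on functions has a positive lower bound, so $\tr\xi\ge\mathrm{const}\,\|\phi\|_{L^2}^2$. Hence $0\le P\le1$ and $\tr P=1$. If $\phi$ takes values in a parallel subbundle, then $P$ is supported on that subbundle.

For a large number $r$ put
\[
\kappa_+=-\tfrac{ir}2\omega-\eta',\qquad\kappa_-=\tfrac{ir}2\omega-\eta'+\tfrac N{N-1}F_K^+,\qquad m_\pm=\av\widehat\kappa_\pm=\pm r-\tfrac c{N-1},
\]
where $F_K$ is the curvature of the Chern connection of $K$. Choose a smooth path $\kappa(m)$ of imaginary self-dual forms which vanishes near $m=0$, equals $\kappa_+$ for $m\ge m_+$ and $\kappa_-$ for $m\le m_-$, and is such that
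\[
t(m):=\av\widehat{\kappa(m)}-m\quad\text{satisfies}\quad|t(m)|<c/N\ \text{ on }[m_-,m_+].
\]
Our equations are
\begin{equation}\label{eq}
D_A\phi=0,\qquad F_A^+\equiv\big(\mu(\phi)+\kappa(m)P\big)_0+w(A,\phi)\pmod{iH^+\cdot1},
\end{equation}
where $w$ is a small perturbation, specified below. If $w=0$, the omitted harmonic term is $\eta\cdot1$.

\begin{proposition}\label{reducible}
Let $r$ be large and $w=0$. Suppose that a solution on a bundle $E_1$ has $\phi$ with values in a parallel subbundle $S$ of rank $k$, $0<k<N$. Then $S\simeq\C$, $\beta=0$, $\alpha$ is parallel with $|\alpha|^2=r$, and $(F_A^+)_0=0$ on $S^\perp$.
\end{proposition}

\begin{proof}
The trace of \eqref{eq} over $S$ gives $c\deg S=kc/N+(1-k/N)t(m)$, that is,
\[
t(m)=c\,\frac{N\deg S-k}{N-k}.
\]
So $|t(m)|\ge c/(N-1)$. By the choice of $\kappa$, either $\kappa=\kappa_+$ and $m\ge r$, or $\kappa=\kappa_-$ and $m<-r$.

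In the first case put $u=r-|\alpha|^2+|\beta|^2$, so that $\int u\le0$. The curvature equation becomes
\[
\widehat F_A=\beta\beta^*-\alpha\alpha^*+rP-\tfrac uN+\widehat{\eta'}(1-P),\qquad F_A^{0,2}=(\beta\alpha^*)_0+\eta'^{\,0,2}(1-P).
\]
We have $2\bar\partial_A^*\bar\partial_A\alpha=\nabla_A^*\nabla_A\alpha-\widehat F_A\alpha$, and $\bar\partial_A^2\alpha-F_A^{0,2}\alpha$ is the Nijenhuis tensor applied to $\partial_A\alpha$. So the Dirac equation gives, as in \cite{Ta},
\begin{equation}\label{taubes}
\int|\nabla_A\alpha|^2-\langle\widehat F_A\alpha,\alpha\rangle+2\operatorname{Re}\langle F_A^{0,2}\alpha,\beta\rangle\le C\int|\nabla_A\alpha||\beta|,
\end{equation}
with $C$ independent of $r$. Put $\theta=1-1/N$ and add $\theta r\int u\le0$ to the left side. The integrand becomes
\begin{gather*}
|\nabla_A\alpha|^2+\theta(r-|\alpha|^2)^2+\theta r|\beta|^2+\big(2+\tfrac1N\big)|\alpha|^2|\beta|^2-\big(1+\tfrac2N\big)|\langle\alpha,\beta\rangle|^2\\
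+(r-\widehat{\eta'})\langle(1-P)\alpha,\alpha\rangle+2\operatorname{Re}\langle\eta'^{\,0,2}(1-P)\alpha,\beta\rangle .
\end{gather*}
The last two terms of the first line have nonnegative sum, and $|(1-P)\alpha|^2\le\langle(1-P)\alpha,\alpha\rangle$. So for large $r$ the final term and the right side of \eqref{taubes} can be absorbed. We get $\nabla_A\alpha=0$, $\beta=0$ and $|\alpha|^2=r$. In particular $m=r$.

Thus $\alpha$ spans a parallel trivial summand, $P$ is the projection on it, and $F_A^+=\eta'\cdot1$ on its complement. This complement has degree one, so it has no proper invariant parallel subbundle. Hence $S=\C\alpha$.

In the second case apply charge conjugation, which replaces $E_1$ by $\bar E_1\otimes K$ and $(\alpha,\beta)$ by $(\bar\beta,-\bar\alpha)$. It replaces $m$ by $-m$, $\eta$ by $F_K^+-\eta$, and $\kappa_-$ by the form $\kappa_+$ belonging to the new $\eta$. The estimate above holds for any fixed smooth $\eta$. It gives $-m=r$, a contradiction.
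\end{proof}

\subsection{Compactness and transversality}
We say that pairs \emph{converge weakly} if $\|F_A\|_{L^2}$ and $\|\phi\|_{L^\infty}$ are bounded and, after gauge transformations, the pairs converge weakly in $W^{1,q}_{\rm loc}$ outside a finite set. The limit may be on another bundle. A \emph{perturbation} assigns to each pair a self-dual $\mathfrak u(E)$-valued form $w(A,\phi)$, subject to three conditions:
\begin{itemize}
\item $w$ is gauge equivariant, and $w(A,0)$ does not change if $E$ is tensored by $\lambda$;
\item $w$ is smooth as a map to $L^q$, with compact derivative, and $\|w\|:=\sup|w|$ is finite;
\item $w$ takes weakly convergent sequences to $L^q$-convergent ones.
\end{itemize}

To construct perturbations, start from the identity, the endomorphisms $R_A^2\langle F_A,\gamma\rangle$ for smooth 2-forms $\gamma$, and the contractions of $\phi\phi^*$ with smooth endomorphisms of the spinor bundle. Close this set under sums, products, $R_A$ and multiplication by smooth complex functions. No invariance is required here. Call the resulting algebra $\mathcal A$.

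Along a weakly convergent sequence, each element of $\mathcal A$ is uniformly bounded, because $|R_Av|\le(1+\Delta)^{-1}|v|$. It also converges locally uniformly outside the finite set. Indeed $R_Av$ is bounded in $W^{1,2}$ and subconverges by local elliptic estimates, and the limit satisfies the defining equation on all of $M$ because points have zero capacity. The same applies to $\xi$, so the term $\kappa(m)P$ satisfies the three conditions. Tensor elements of $\mathcal A$ with self-dual forms, take skew-hermitian parts, average over $G$ and apply $v\mapsto v(1+\epsilon|v|^2)^{-1/2}$. This gives perturbations. A countable dense choice of the data, with rapidly decreasing weights, spans a separable Banach space of perturbations. \emph{Generic} refers to adding a generic small element of this space.

\begin{lemma}\label{compact}
Let $(A_n,\phi_n)$ be solutions on $E$, or on bundles below $E$, for perturbations $w_n$ with $\|w_n-w\|\to0$. A subsequence converges weakly to a solution for $w$. Either the convergence is strong in $W^{1,q}$, or the limit bundle is below those of the subsequence.
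\end{lemma}

\begin{proof}
Since $N\ge2$, we have $|\mu(\phi)_0|\ge\mathrm{const}\,|\phi|^2$. The other terms in the curvature equation are bounded. So the Weitzenb\"ock formula and the maximum principle bound $\phi$, and hence $F_A^+$, uniformly. By the Chern--Weil formula $F_A$ is bounded in $L^2$. Uhlenbeck's theorems on compactness and removable singularities hold under these bounds (see \cite[Section 3]{Kr} for bounded perturbations). They give a weak limit on a bundle $E_1$, to which the action of $G$ passes, and the limit is a solution. If no energy concentrates, the right side of \eqref{eq} converges in $L^q$, and elliptic estimates give strong convergence.

Suppose that energy concentrates at $p$. Rescale a small ball around $p$ to unit size. For large $n$, the connection $A_n$ is almost trivial near its boundary. Cutting off, we get a $G_p$-invariant connection over the round $S^4$ whose self-dual curvature is arbitrarily small in $L^2$. By the Lichnerowicz formula and the Kato and Sobolev inequalities, it has no positive harmonic spinors. So its equivariant Dirac index is $-V_p$ for a representation $V_p$. The dimension of $V_p$ is the instanton number, which is positive because energy concentrates. By Bott periodicity, the difference between $E_1$ and the bundle of $A_n$ is $\sum V_p[p]$.
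\end{proof}

\begin{lemma}\label{types}
If $\|w\|$ is small, every solution on a bundle $E_1$, equal to or below $E$, is of one of the following types:
\begin{enumerate}
\item[(I)] $\phi=0$ and $A$ is irreducible;
\item[(II)] $A$ preserves a splitting $E_1=\C\oplus E_1'$ and is irreducible on $E_1'$, the spinor takes values in $\C$, and $m>m_+$;
\item[(III)] $\phi$ lies in no proper parallel subbundle.
\end{enumerate}
For generic small $w$, the solutions of each type are regular among the pairs of that type. The dimensions of the three moduli spaces are
\[
4-2\chi(E_1,E_1),\qquad4-2\chi(E_1',E_1'),\qquad3-2\chi(E_1,E_1)+2\chi(E_1).
\]
\end{lemma}

\begin{proof}
The smallest parallel subbundle containing $\phi$ is invariant. Parallel projections survive in weak limits, with the same rank. So the first assertion follows by letting $\|w\|\to0$ and using Lemma \ref{compact}, Proposition \ref{reducible} and Lemma \ref{irred}.

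At a solution, the $L^2$-closure of the values of $\mathcal A$ is invariant under functions and under $R_A$. The orthogonal projection on it therefore commutes with functions and with $\nabla_A^*\nabla_A$, hence with covariant derivatives. So the closure is the space of sections of a parallel bundle of $*$-algebras, which contains the components of $F_A$ and of $\phi\phi^*$. The commutant bundle is flat. As $M$ is simply connected, it is spanned by parallel endomorphisms $v$ commuting with $\phi\phi^*$.

If $\phi\ne0$, then $v\phi$ is a constant multiple of $\phi$ on an open set, hence everywhere by unique continuation. So $v$ is scalar in types I and III, and scalar on each summand in type II. By the double commutant theorem the algebra is $\operatorname{End}E_1$, respectively $\C\oplus\operatorname{End}E_1'$. The values of the perturbations are thus dense in the target of the curvature equation.

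It remains to consider a negative spinor $\psi$ orthogonal to the image of the linearized Dirac equation, in types II and III. It is harmonic, and it is pointwise orthogonal to $a\cdot\phi$ for every variation $a$ of the unitary connection. Where $\phi\neq0$ these vectors span the relevant fibre, since the trace of $a$ is unrestricted. So $\psi=0$ by unique continuation, and the Sard--Smale theorem applies.

The dimensions follow from the indices computed above. The quotient by $iH^+$ adds 3, and in types I and II the stabilizer $S^1$ adds 1.
\end{proof}

\subsection{The count}
The parts of Lemmas \ref{compact} and \ref{types} which concern $\phi=0$ apply to every special bundle $E$. By Lemma \ref{drop}, the moduli spaces of type I below $E$ have dimension at most $-2$. They are thus empty for generic small $w$, and along generic paths of small perturbations. So the solutions of type I on $E$ form a finite set, and their signed number $n(E)$ does not depend on $w$. Tensoring by a line bundle preserves $n(E)$ up to sign. In rank one $n(E)=\pm1$, by Hodge theory.

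\begin{proposition}\label{one}
For every special bundle, $n(E)=\pm1$.
\end{proposition}

\begin{proof}
By induction it is enough to show that $n(E)=\pm n(E')$ in the situation of Lemma \ref{split}. Take a generic small $w$. On $E$ the three dimensions in Lemma \ref{types} are $0,0,1$. On the bundles below $E$ they are negative, by Lemma \ref{drop} applied to $E$ and to $E'$. So the moduli space on $E$ is compact. It consists of an oriented 1-manifold of type III and finitely many points of types I and II.

At such a point the stabilizer $S^1$ acts with weight one on the directions normal to the pairs of the same type. The normal part of the deformation operator has complex index one. Hence a neighbourhood of the point is the quotient by $S^1$ of the zero set of an equivariant map $\C^{a+1}\to\C^a$. Its intersection with a generic small sphere is the zero set of a section of $\mathcal O(1)^{\oplus a}$ on $\C P^a$, which has signed count one. The pairs of type I on $E$ lie in a connected space, and so do those of type II, because $E'$ is unique. Over these spaces the normal operator is complex linear. So the orientations agree up to one overall sign for each type. It follows that $n(E)$ is, up to sign, the signed number of solutions of type II.

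This number is again independent of the small perturbation, which need only be defined on split pairs $(A_1\oplus A',\phi)$. For these pairs and $m>m_+$, a linear isomorphism of the target turns the unperturbed equations into
\[
D_{A_1}\phi=0,\quad F_{A_1}^+=\big(1-\tfrac1N\big)\big(\mu(\phi)-\tfrac{ir}2\omega\big),\qquad F_{A'}^++\tfrac1{N-1}F_{A_1}^+\equiv0\pmod{iH^+\cdot 1}.
\]
The first two are the Seiberg--Witten equations of the canonical spin$^c$ structure, with Taubes' perturbation. For large $r$ they have exactly one solution; it is regular, and $A_1$ is flat \cite{Ta}. We perturb only the last equation, by a term depending on $A'$. The count is then $\pm n(E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symp}]
Write $x^2=-\frac85-2j$, and let $L$ be a non-equivariant line bundle with class $y$. Reglue $I(L)$ along a free orbit of balls, to get a bundle $E$ with class $I(L)+j[p]$. By \eqref{ind}, $\chi(E,E)=10+5x^2+10j=2$. So $E$ is special of rank five, and $n(E)=\pm1$.

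Since $I(L)\otimes\lambda\simeq I(L)$, we also have $E\otimes\lambda\simeq E$. Thus the underlying bundle of $E$ has a unitary automorphism $v$ with $gvg^{-1}=\zeta v$. It generates an action of $\Z/5\Z$ on the connected space of gauge classes of invariant connections. This action preserves the perturbed equation, and it preserves orientations because its order is odd. If it fixed the class of a solution, then $v$ would be the product of an invariant gauge transformation and a parallel one. The latter is scalar by irreducibility, so $v$ would be invariant, which it is not.

The action on the solutions is therefore free, and $5\mid n(E)$. This contradiction shows that $\Omega$ has no roots, and Theorem \ref{main} applies.
\end{proof}

\section{Examples: elliptic surfaces with a multiple fibre}\label{s:ex}

Let $X_1$ be an elliptic K3 surface with a section of order five and singular fibres $4I_5+4I_1$ \cite{GS}. Translation by the section fixes the four nodes of the $I_1$ fibres, and it permutes cyclically the components of each $I_5$.

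For odd $m$, let $X_m$ be the logarithmic transform of multiplicity $m$ along a smooth fibre. We choose the defining $m$-torsion point so that the group which it generates does not contain the value of the section. The surface $X_m$ is K\"ahler and homeomorphic to K3. The class $f$ of the reduced multiple fibre is primitive, a general fibre has class $mf$, and $K=(m-1)f$. The translation extends to an automorphism $g$ of $X_m$, which acts freely on the multiple fibre. Its fixed point data are those of $X_1$. By the Lefschetz and $G$-signature formulas, the action is admissible with $s=4$.

\begin{proposition}\label{examples}
The action of $g$ on $X_m$ extends to an admissible action of $\Dh_5$ if and only if $5\nmid m$. It extends to a smooth admissible action of $\Dh_5$ if and only if $m=1$.
\end{proposition}

\begin{proof}
If $5\mid m$ and $C$ is a component of an $I_5$ fibre, then $C-\frac m5f$ is a root in $\Omega$. Conversely let $\delta\in\Omega$ be a root. It is orthogonal to the holomorphic 2-form, to $f$ and to an invariant K\"ahler class. So it is a divisor class which is not effective, and $K-\delta$ is effective by Riemann--Roch. This divisor is supported on fibres. Hence $\pm\delta=af+C_1+\dots+C_j$ for a chain of $j$ components of one $I_5$, with $1\le j\le4$. The equation $\Sigma\delta=0$ reads $5a+jm=0$, so $5\mid m$. The first assertion now follows from Theorem \ref{main}.

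For $m=1$ the second assertion is Theorem \ref{known}. Let $m\ge3$, and suppose that $\iota$ is a smooth involution in an admissible extension. By Proposition \ref{necessary} it has eight fixed points and acts trivially on $\Lambda^g$. It lifts to an involution of the spin bundle, and each fixed point contributes $\pm\frac14$ to its trace on the Dirac index. This index has dimension two, and both multiplicities are even because of the quaternionic structure. So the trace is $\pm2$, and the eight signs agree.

Lift $\iota$ to an involution of the line bundle $L$ with class $f$. If its weights were all equal, the analogue of \eqref{loc} modulo 2 would make $f\cdot\Lambda^g$ even. This is impossible, since $f$ is primitive and $\Lambda^g$ has odd discriminant. So the Dirac index twisted by $L$ has dimension two and a trace of absolute value less than two. Both of its multiplicities are therefore 1.

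Fang's theorem \cite{Fa} states that, for a smooth action of prime order $p$ which is trivial on $H^+$, the Seiberg--Witten invariant of an equivariant spin$^c$ structure is divisible by $p$ if all multiplicities $k$ in the Dirac index satisfy $2k\le b_+-1$. So the invariant of the class $2f$ is even. But the Seiberg--Witten series of $X_m$ is $\sinh(mf)/\sinh(f)$ \cite{FS}, in which $e^{2f}$ has coefficient 1.
\end{proof}

The automorphism $g$ preserves a K\"ahler form on each $X_m$. Thus $X_5$ shows that Theorem \ref{symp} fails for symplectic manifolds homeomorphic to K3 with $c_1\ne0$, and $X_3$ shows that the extension in Theorem \ref{main} cannot always be made smooth.

\end{document}
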